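# A short proof of the Chernoff–Stein ceiling for test supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forré proved that, for i.i.d. data, the Chernoff–Stein exponents of test supermartingales have supremum $\mathrm{KL}(P_0\|P_1)$ at every horizon, and that this supremum is not attained when it is positive and finite. We prove the whole theorem with one application of Jensen's inequality to the terminal wealth and two applications of Fatou's lemma. The same argument determines the exact ceiling on an arbitrary filtered space, where Forré left sharpness open.

## 1. The theorem

Let $P$ (the null) and $Q$ (the alternative) be probability measures on a space with a filtration $(\mathcal F_n)_{n\ge0}$. Assume that $\mathcal F_0$ is trivial and that $Q\ll P$ on each $\mathcal F_n$, with density $L_n$.

An *e-variable* is a random variable $W\ge0$ with $\mathbb E_PW\le1$. A *test supermartingale* is a process $W_n=E_1\cdots E_n$, with $W_0=1$, whose bets $E_n\ge0$ are adapted and satisfy $\mathbb E_P[E_n\mid\mathcal F_{n-1}]\le1$. Following [F], define

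$$
\Lambda_s(W)=-\log\mathbb E_Q[W^{-s}],\qquad
\Lambda(W)=\sup_{s\ge0}\Lambda_s(W),\qquad
\Lambda^{(t)}=\frac1t\Lambda(W_t).
$$

We use the conventions $x^0=1$, $0^{-s}=\infty$ for $s>0$, and $0\cdot\infty=0$. In particular $\Lambda_0(W)=0$.

In the *i.i.d. model*, $P=P_0^{\otimes\mathbb N}$ and $Q=P_1^{\otimes\mathbb N}$ with $P_1\ll P_0$, and the coordinates $X_1,X_2,\dots$ generate the filtration. An *i.i.d. product* has bets $E_n=E(X_n)$ for a single e-variable $E$ for $P_0$. We write $\Lambda(E)$ for $\Lambda(E(X_1))$. With $R=dP_1/dP_0$, the *flattened likelihood ratios* are $R_\beta=R^\beta/\mathbb E_{P_0}R^\beta$, for $0<\beta<1$.

**Theorem 1** (Forré [F, Theorem 4.25]). *In the i.i.d. model, for every $t\ge1$,*

$$
\sup_{\text{test supermartingales}}\Lambda^{(t)}
=\sup_{\text{i.i.d. products}}\Lambda^{(t)}
=\sup_E\Lambda(E)
=\mathrm{KL}(P_0\|P_1)\in[0,\infty].
$$

*This value is approached by the i.i.d. products of $R_\beta$ as $\beta\downarrow0$. If $0<\mathrm{KL}(P_0\|P_1)<\infty$, no test supermartingale attains it. Moreover, for all $\alpha\in(0,1)$ and $s\ge0$, the type-II errors of every test supermartingale satisfy*

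$$
Q\Big(\max_{n\le t}W_n\le\tfrac1\alpha\Big)\le Q\big(W_t\le\tfrac1\alpha\big)\le\alpha^{-s}e^{-\Lambda_s(W_t)}.
$$

Forré states non-attainment under the hypotheses that $P_0\sim P_1$, $\mathrm{KL}(P_0\|P_1)<\infty$, and $\log R$ is not a.s. constant. Together these are equivalent to $0<\mathrm{KL}(P_0\|P_1)<\infty$. His standing assumption $\mathrm{KL}(P_1\|P_0)<\infty$ is not needed.

### Previous work

For a fixed tilt $s$, maximising $\Lambda_s$ is a power-utility problem. Its solution is a normalised power of the likelihood ratio, and its value is a Rényi divergence. See Bleuler, Lapidoth and Pfister [BLP] for finite alphabets, and Larsson, Ramdas and Ruf [LRR, §6] and Koning [K] for e-variables. Combining this with the monotonicity of Rényi divergence and its limit at order one [vEH] gives the value of $\sup_E\Lambda(E)$. Non-attainment needs a further argument, because $\Lambda$ is itself a supremum over $s$.

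The only proof of the full theorem that I know is Forré's. It has four parts:

1. A conditional Hölder inequality bounds each bet in terms of a conditional Hellinger integral (Lemmas 2.6 and 4.7, Theorem 4.9).
2. An induction over time combines these bounds (Proposition 4.11).
3. The resulting Rényi bound is shown to be achieved by $R_\beta$, to be strictly monotone in $\beta$, and to converge to the relative entropy (Lemmas 4.5, 4.16 and 4.17).
4. A coercivity and semicontinuity argument produces an optimal tilt, at which strict monotonicity gives non-attainment (Lemma 4.22, Proposition 4.24).

### What is new

We get both the upper bound and non-attainment from the single inequality

$$
\Lambda_s(W)\le \mathrm{KL}(P\|Q)+s\,\mathbb E_P\log W,
$$

applied to the terminal wealth. Its last term is strictly negative unless $s=0$ or $W=1$ a.s. This makes it unnecessary to solve the fixed-tilt problem. The proof uses no Hölder inequality, no conditional divergences, no monotonicity of Rényi divergence and no optimal tilt.

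The tools are classical. The inequality is the standard change-of-measure use of Jensen's inequality, as in the easy half of the Donsker–Varadhan formula. The lower bound is the convergence of power means to the geometric mean. For that half we shorten computations that also appear in [F, Lemmas 4.16 and 5.4].

**Section 2 is the complete proof of Theorem 1.** The other sections are supplements. Section 3 derives two new results: the exact ceiling for arbitrary filtrations, and an explicit gap below the ceiling. Section 4 gives short proofs of the statements that accompany the theorem in [F], on fixed tilts and on e-power. We do not treat the separate problem of choosing $\beta$ for a given horizon [F, §5].

## 2. The proof

Let $Q\ll P$ be probability measures on any measurable space. For $0<\beta<1$ put

$$
L=\frac{dQ}{dP},\qquad
D=\mathrm{KL}(P\|Q)=-\mathbb E_P\log L\in[0,\infty],\qquad
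Z_\beta=\mathbb E_PL^\beta\in(0,1],\qquad
V_\beta=\frac{L^\beta}{Z_\beta}.
$$

**Proposition 2.** *Every e-variable $W$ satisfies $\Lambda(W)\le D$, with strict inequality if $0<D<\infty$. The e-variables $V_\beta$ satisfy $\Lambda(V_\beta)\to D$ as $\beta\downarrow0$.*

*Proof.* **Upper bound.** We may assume that $D<\infty$. Since $\Lambda(1)=0$, we may also assume that $W$ is not $P$-a.s. equal to $1$. As $\log x<x-1$ for $x\ne1$, we then have

$$
\delta:=-\mathbb E_P\log W\in(0,\infty].
$$

For $s>0$, Jensen's inequality gives

$$
\Lambda_s(W)=-\log\mathbb E_P[LW^{-s}]\le-\mathbb E_P\log(LW^{-s})=D-s\delta. \tag{1}
$$

Both $\log L$ and $(\log W)^+$ are $P$-integrable, so (1) is also valid when $\delta=\infty$. Hence $\Lambda(W)\le D$.

**Strictness.** Suppose that $\Lambda_{s_k}(W)\to D>0$ along some sequence $(s_k)$. Then (1) forces $s_k\to0$. Since $W<\infty$ a.s. under $P$, and hence under $Q$, Fatou's lemma gives

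$$
e^{-D}=\lim_k\mathbb E_Q[W^{-s_k}]\ge\mathbb E_Q\Big[\liminf_kW^{-s_k}\Big]\ge1,
$$

a contradiction.

**Lower bound.** Now $D=\infty$ is allowed. We have $V_\beta^{-1/\beta}=Z_\beta^{1/\beta}/L$ and $\mathbb E_Q[1/L]=P(L>0)\le1$. Taking $s=1/\beta$ therefore gives

$$
\Lambda(V_\beta)\ge-\frac{\log Z_\beta}{\beta}\ge\frac{1-Z_\beta}{\beta}=\mathbb E_P\Big[\frac{1-L^\beta}{\beta}\Big]. \tag{2}
$$

By concavity of $x^\beta$, the last integrand is at least $1-L$, which is integrable. It tends to $-\log L$ as $\beta\downarrow0$. By Fatou's lemma, the right side of (2) has limit inferior at least $D$. Since $\Lambda(V_\beta)\le D$, every term of (2) tends to $D$. ∎

*Proof of Theorem 1.* Apply Proposition 2 to $P$ and $Q$ restricted to $\mathcal F_t$. Here $L=\prod_{n\le t}R(X_n)$, so

$$
D=t\,\mathrm{KL}(P_0\|P_1),\qquad V_\beta=\prod_{n\le t}R_\beta(X_n).
$$

Every terminal wealth $W_t$ is an e-variable, by the tower property. This gives the upper bound and non-attainment. The variable $V_\beta$ is the terminal wealth of the i.i.d. product of $R_\beta$. This gives the matching lower bound for the first two suprema. The third supremum is the second one at $t=1$.

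The first error inequality is an inclusion of events. The second is Markov's inequality for $W_t^{-s}$. ∎

## 3. Two further consequences

### The exact ceiling for an arbitrary filtration

Independence was used only to evaluate $D$ and to recognise $V_\beta$ as a terminal wealth. In general, any e-variable of mean one is the terminal value of its Doob martingale. This device is standard; see Koning and van Meer [KvM] for its use in anytime-valid testing.

**Theorem 3.** *In the general setting of Section 1, put $D_t=\mathrm{KL}(P|_{\mathcal F_t}\|Q|_{\mathcal F_t})$. For every $t\ge1$,*

$$
\sup_{\text{test supermartingales}}\Lambda^{(t)}=\frac{D_t}{t}.
$$

*The supremum is not attained if $0<D_t<\infty$.*

*Proof.* Apply Proposition 2 on $\mathcal F_t$. It remains to realise $V_\beta$ as a terminal wealth. Put $M_n=\mathbb E_P[V_\beta\mid\mathcal F_n]$, and bet $E_n=M_n/M_{n-1}$, with $E_n=1$ where $M_{n-1}=0$. Each bet has conditional $P$-mean one. Since $M_0=1$ and a nonnegative martingale stays at zero once it gets there, $W_t=M_t=V_\beta$ a.s. ∎

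To compare this with [F], let $\rho_n=L_n/L_{n-1}$, with $\rho_n=1$ where $L_{n-1}=0$. Put

$$
k_n=-\mathbb E_P[\log\rho_n\mid\mathcal F_{n-1}]\ge0,\qquad d_n=\operatorname{ess\,sup}_Qk_n .
$$

Forré proves $\Lambda^{(t)}\le\frac1t\sum_{n\le t}d_n$ [F, Corollary 4.13]. He shows that this is sharp when the conditional Hellinger integrals are non-random, and leaves its sharpness open otherwise [F, Remarks 4.14 and 6.4].

Suppose his bound is finite. If $D_{n-1}<\infty$, then $P\sim Q$ on $\mathcal F_{n-1}$, and

$$
D_n=D_{n-1}+\mathbb E_Pk_n\le D_{n-1}+d_n .
$$

By induction from $D_0=0$, we get $D_t\le\sum_{n\le t}d_n$, with equality exactly when each of $k_1,\dots,k_t$ is a.s. constant. Thus Theorem 3 implies Forré's bound, and that bound, when finite, is sharp in exactly this case.

For a strict example, toss two independent fair coins under $P$. Under $Q$, change only the conditional probability of a second head after a first head, to $3/4$. Then $d_1+d_2=\frac12\log\frac43$, whereas $D_2=\frac14\log\frac43$.

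### An explicit gap

The *e-power* of $W$ is $\mathbb E_Q\log W$. Forré describes a trade-off between e-power and exponent along the flattened family, and notes that he does not prove one for arbitrary e-variables [F, Remark 5.2]. Inequality (1) gives one.

**Corollary 4.** *In the setting of Section 2, let $0<D<\infty$. Let $W$ be an e-variable with e-power $c\in(0,\infty)$, and put $\delta=-\mathbb E_P\log W$. Then*

$$
\Lambda(W)\le\frac{D}{1+\delta/c}.
$$

*If $\chi^2:=\mathbb E_P(L-1)^2$ is finite, then*

$$
\Lambda(W)\le\frac{D}{1+c/(4\chi^2)}.
$$

*Proof.* Jensen's inequality under $Q$ gives $\Lambda_s(W)\le sc$. Together with (1), this gives, for $s>0$,

$$
\Lambda_s(W)\le\min\{sc,\,D-s\delta\}\le\frac{Dc}{c+\delta}.
$$

For the second bound put $U=\sqrt W-1$, so that $\log W\le2U$. From $\mathbb E_PW\le1$ we get $\mathbb E_PU^2\le-2\,\mathbb E_PU\le\delta$. In particular $\mathbb E_PU\le0$. By Cauchy–Schwarz,

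$$
c\le2\,\mathbb E_P[LU]\le2\,\mathbb E_P[(L-1)U]\le2\sqrt{\chi^2\delta}.
$$

Hence $\delta/c\ge c/(4\chi^2)$. ∎

## 4. The accompanying statements

### Fixed tilts and their equality cases

Section 2 bypasses the fixed-tilt bounds [F, Theorems 4.9 and 4.10, Proposition 4.11(c)]. They can be recovered by the tangent-line argument familiar from utility maximisation.

**Proposition 5.** *In the setting of Section 2, let $s>0$ and $\beta=1/(1+s)$. Every e-variable $W$ satisfies $\Lambda_s(W)\le-\beta^{-1}\log Z_\beta$, with equality if and only if $W=V_\beta$ $P$-a.s.*

*Proof.* For $v,w\in[0,\infty)$,

$$
v^{1+s}w^{-s}\ge(1+s)v-sw,\qquad\text{with equality if and only if }v=w. \tag{3}
$$

For $v>0$, this says that a strictly convex function of $w$ lies above its tangent at $w=v$. For $v=0$ it is immediate. Take $v=V_\beta$ and $w=W$. Since $V_\beta^{1+s}=Z_\beta^{-1/\beta}L$, integrating under $P$ gives

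$$
Z_\beta^{-1/\beta}\,\mathbb E_Q[W^{-s}]\ge1+s-s\,\mathbb E_PW\ge1.
$$

Equality holds throughout exactly when $W=V_\beta$ $P$-a.s. ∎

In the i.i.d. model, put $\lambda(\beta)=-\beta^{-1}\log\mathbb E_{P_0}R^\beta$. By (2), $\lambda(\beta)\to\mathrm{KL}(P_0\|P_1)$ as $\beta\downarrow0$. Proposition 5 on $\mathcal F_t$ gives

$$
\tfrac1t\Lambda_s(W_t)\le\lambda(\beta)
$$

for every test supermartingale.

Equality holds exactly when $E_n=R_\beta(X_n)$ $Q$-a.s. for all $n\le t$. This condition is sufficient because $\Lambda_s$ depends only on the law under $Q$. Conversely, under equality the $P$-supermartingale $W_n-\prod_{m\le n}R_\beta(X_m)$ vanishes at times $0$ and $t$, and hence at all times in between. The products are $Q$-a.s. positive, so taking ratios identifies the bets.

The one-step bound on an arbitrary filtered space also follows from (3). Put $z=\mathbb E_P[\rho_n^\beta\mid\mathcal F_{n-1}]\in(0,1]$, and take $v=\rho_n^\beta/z$ and $w=E_n$. Bayes' rule and conditional integration of (3) give

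$$
\mathbb E_Q[E_n^{-s}\mid\mathcal F_{n-1}]=\mathbb E_P[\rho_nE_n^{-s}\mid\mathcal F_{n-1}]\ge z^{1/\beta}\qquad Q\text{-a.s.}
$$

### The e-power ceiling

Forré's "two ceilings" theorem [F, Theorem 4.29] pairs Theorem 1 with a classical fact. If $\mathrm{KL}(Q\|P)<\infty$, then every e-variable has e-power at most $\mathrm{KL}(Q\|P)$, with equality exactly when $W=L$ $P$-a.s.

We recall the usual proof. Integrate $\log W-\log L\le W/L-1$ under $Q$, and use $\mathbb E_Q[W/L]=\mathbb E_P[W\mathbf 1_{\{L>0\}}]\le1$. Equality forces $W=L$ $P$-a.s. on $\{L>0\}$. Then $\mathbb E_PW\le1$ forces $W=0$ $P$-a.s. on $\{L=0\}$.

### E-power alone gives no type-II bound

The other headline result of [F] is that no bound below $1$ on the type-II error can depend only on the e-power, the level and the horizon [F, Theorem 3.7]. The construction there uses a special first observation with its own law. One can instead use i.i.d. data and bet the likelihood ratio itself.

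**Proposition 6.** *Let $c>0$, $\eta\in(0,1)$ and $t\ge1$. There is an i.i.d. model in which the bets $E_n=R(X_n)$ satisfy $\mathbb E_P[E_n\mid\mathcal F_{n-1}]=1$ and $\mathbb E_Q[\log E_n\mid\mathcal F_{n-1}]=c$ for all $n$, while*

$$
Q\Big(\max_{n\le t}W_n\le1\Big)\ge1-\eta.
$$

*In particular, both type-II errors at time $t$ are at least $1-\eta$, at every level $\alpha\in(0,1)$.*

*Proof.* Let $q=\eta/t$. The function $p\mapsto\mathrm{KL}(\mathrm{Bern}(q)\|\mathrm{Bern}(p))$ is continuous on $(0,q]$, vanishes at $q$, and tends to $\infty$ as $p\downarrow0$. Choose $p\in(0,q)$ at which it equals $c$, and take $P_0=\mathrm{Bern}(p)$ and $P_1=\mathrm{Bern}(q)$. The two identities hold by independence.

With $Q$-probability at least $1-tq=1-\eta$, the first $t$ observations are all $0$. On that event each of the first $t$ bets pays $(1-q)/(1-p)<1$. ∎
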